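\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\title{Stochastic ResQNets: Provable Training of Residual Quantum Neural Networks from Any Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barren plateaus and poor local minima both obstruct the training of quantum neural networks. Kashif and Al-Kuwari proposed residual quantum neural networks (ResQNets) as a remedy for the first obstacle, with numerical evidence on up to 20 qubits. Later architectures have provably large gradient variance, which does not ensure that training succeeds. In this paper, we study stochastic ResQNets, whose quantum nodes are skipped at random, and prove a guarantee at every point of the parameter space: if appending one more node could lower the cost noticeably, then so can a change of the existing parameters. The bounds have no explicit dependence on the number of qubits and hold at every sufficiently large depth. For cost functions that satisfy a descent condition, every stationary point is therefore nearly optimal, and gradient descent succeeds from any initialization with polynomially many shots. We verify the condition for the global cost of every gapped frustration-free target with inverse-polynomial overlap with the input, for the local cost of every constant-depth state, and for a family of 5-local Hamiltonians whose trained cost is BQP-hard to estimate. The ansatz has polynomial size and does not depend on the terms of the cost. We also prove that the original ResQNets retain a barren plateau asymptotically.
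\end{abstract}

\section{Introduction}

Noisy intermediate-scale quantum devices \cite{Preskill} have prompted the search for algorithms in which a classical optimizer tunes a quantum circuit. Quantum neural networks (QNNs) are the main example in quantum machine learning. A QNN prepares a state with a parameterized quantum circuit (PQC), and its parameters are adjusted to minimize a measured cost.

Three difficulties limit this approach. The first is the barren plateau (BP), where gradients are exponentially small in the number of qubits \cite{McClean}. For global cost functions it appears even in shallow circuits \cite{CerezoCost}. The second is the presence of traps, that is, local minima far above the optimum, which can dominate landscapes that have no BP \cite{AK}. The third is that the structure used to exclude a BP often makes the cost classically simulable \cite{CerezoSim}. A useful QNN has to avoid all three.

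\paragraph{Related Work.}
Kashif and Al-Kuwari \cite{ResQNets} split a QNN into quantum nodes (QNs), whose measured outputs are added to their inputs and encoded again. They observed that these ResQNets train better on a global cost than networks without residual connections, called PlainQNets. They gave no scaling guarantee, and some of their configurations stalled in local minima. Residual connections have since been built from post-selected linear combinations of unitaries \cite{Heredge} and from a messenger qubit \cite{QLINK}. The architecture closest to ours is that of Khatun, Karim and Usman \cite{Khatun}, whose blocks are probabilistic mixtures of the identity and a variational unitary. Their analysis concludes that avoiding a BP confines that architecture to polylogarithmically many blocks.

Dissipation and mid-circuit measurement provide rigorous ways to avoid BPs \cite{Sannia,Deshpande,Zapusek}. Chen, Shao, Liu and Wei \cite{MPQC} insert gadgets into an arbitrary PQC and obtain inverse-polynomial variance for local observables, without losing expressibility or hardness of simulation. These results are averages over random parameters. As noted in \cite{Deshpande,MPQC}, they do not guarantee convergence to a good solution.

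Guarantees beyond the variance are available under other restrictions. Overparameterization requires a number of parameters that scales with the dimension of a Lie algebra or of an invariant subspace, which is exponential for a universal ansatz \cite{Larocca,You}. Warm-start methods require a suitable initialization \cite{Puig}. Gil-Fuster et al.\ \cite{GilFuster} obtain trainable models that cannot be dequantized by building a hard computation into the model. For general PQCs, finding a global or even a local minimum is NP-hard \cite{Bittel,Koh}.

The result closest to ours is due to Chen, Huang, Preskill and Zhou \cite{CHPZ}. They introduce a negative gradient condition and prove that certain BQP-hard Hamiltonians have no suboptimal local minima under thermal perturbations. Their landscape is defined over quantum \emph{states}, their perturbations are built from the Hamiltonian, and their algorithm appends one operation at a time. They ask whether mid-circuit measurements and resets can also produce such landscapes. Our descent condition is a version of theirs. It does not by itself exclude traps among the \emph{parameters} of a fixed network, as Proposition~\ref{prop:plain} shows.

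\paragraph{Contribution.}
In this paper, we prove that stochastic residual connections transfer a favorable landscape from state space to parameter space.
\begin{enumerate}
\item If the output of a sufficiently deep stochastic ResQNet can be improved by one node, then its parameters are far from stationary (Theorem~\ref{thm:main}). This holds for every input state and every cost observable.
\item Under the descent condition, projected gradient descent succeeds from every initialization with polynomially many shots (Theorem~\ref{thm:train}).
\item The condition holds for a large class of global costs, including the benchmark of \cite{ResQNets} at every width (Theorem~\ref{thm:global}), and for two classes of local costs (Theorem~\ref{thm:local}).
\item It also holds for a family of 5-local costs on which training cannot be simulated classically unless $\mathsf{BPP}=\mathsf{BQP}$ (Theorem~\ref{thm:hard}).
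\end{enumerate}
To our knowledge, this is the first polynomial-size, instance-independent ansatz that is proved to train from every initialization on a BQP-hard family. All our results are analytical.

\paragraph{Organization.}
Section~\ref{sec:res} introduces the residual block. Section~\ref{sec:pqc} derives the properties of one, two and many blocks. Section~\ref{sec:method} specifies the nodes, the depth, the cost and the optimizer. Section~\ref{sec:results} contains the main results, and Section~\ref{sec:conclusion} discusses their limits.

\section{Residual Neural Networks}\label{sec:res}

A classical residual block maps $x$ to $x+F(x,w)$, so that only a correction to the identity has to be learned \cite{He}. In several classical settings this improves the whole optimization landscape \cite{HardtMa,Lu}. A deep residual network can be viewed as a control system \cite{Li}, and the Hamiltonian of Pontryagin's maximum principle is then approximately conserved across the layers of an optimal network \cite{Owhadi}. We will need a quantitative form of this conservation law that holds away from optimal points.

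The direct quantum analogue, $\ket\psi\mapsto\ket\psi+U\ket\psi$, does not preserve normalization. The original ResQNets avoid the difficulty by adding classical measurement results. We instead add density matrices:
\begin{equation}\label{eq:block}
\rho_{\mathrm{out}}=\rho+\eta F(\rho)=(1-\eta)\rho+\eta\,\Phi(\rho),\qquad F=\Phi-\id .
\end{equation}
Here $\Phi$ is the quantum channel implemented by a QN. In each shot the node is executed with probability $\eta$ and skipped otherwise, and no post-selection is needed. Random skipping is known classically as stochastic depth \cite{StochDepth}, and quantum blocks of this form appear in \cite{Khatun,Ilin}. We call a cascade of blocks \eqref{eq:block} a \emph{stochastic ResQNet}. The case $\eta=1$ is the corresponding PlainQNet.

\section{Parameterized Quantum Circuits}\label{sec:pqc}

A PQC that includes measurement and re-encoding implements a channel. We parameterize these channels linearly. Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_1$ is the trace norm.

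Let $\K\subseteq\mathbb R^d$ be a closed convex cone and let $\W=\{v\in\K:\|v\|\le1\}$. A \emph{node family} is a linear map $v\mapsto F(v)$ on $\mathbb R^d$, where each $F(v)$ linearly sends Hermitian operators to traceless Hermitian operators, such that for some $\kappa\ge1$:
\begin{enumerate}
\item[(N1)] $\Phi(v)=\id+F(v)$ is a channel for every $v\in\W$;
\item[(N2)] $\|F(v)X\|_1\le2\kappa\|v\|\,\|X\|_1$ for every $v\in\mathbb R^d$ and every Hermitian $X$.
\end{enumerate}
Section~\ref{sec:design} gives a universal family with constant $\kappa$. We repeatedly use the elementary bound
\begin{equation}\label{eq:half}
|\Tr(HX)|\le\tfrac12\|X\|_1\qquad\text{for }0\preceq H\preceq I\text{ and traceless Hermitian }X.
\end{equation}

\subsection{Cascading PQCs}

Fix an input state $\rho_0$ and a cost observable $0\preceq H\preceq I$. A network of $L$ blocks has parameters $w=(w_1,\dots,w_L)\in\W^L$. Its blocks, intermediate states and cost are
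\[
\Lambda_l=\id+\eta F(w_l),\qquad \rho_l=\Lambda_l\rho_{l-1},\qquad C(w)=\Tr(H\rho_L).
\]
The back-propagated observables are $H^{(L)}=H$ and $H^{(l)}=\Lambda_{l+1}^\dagger H^{(l+1)}$. They satisfy $0\preceq H^{(l)}\preceq I$.

Since the parameters are constrained, a large gradient need not give a feasible descent direction. We therefore measure stationarity by the Frank--Wolfe gap \cite{LJ},
\[
\G(w)=\max_{u\in\W^L}\ip{\nabla C(w)}{w-u}.
\]
The gap is nonnegative. A point is \emph{stationary} if its gap is zero, and every local minimum is stationary. A lower bound on $\G$ thus excludes both flat regions and traps.

\subsection{Residual PQCs}

\subsubsection{1-Residual Block}

The cost is affine in each $w_l$ separately. Its gradient is $\nabla_{w_l}C=-\eta g_l$, where $g_l\in\mathbb R^d$ is defined by
\[
\ip{g_l}{v}=-\Tr\big[H^{(l)}F(v)\rho_{l-1}\big].
\]
Define the best available slope of block $l$, and the amount by which $w_l$ falls short of it, as
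\[
s_l=\max_{v\in\W}\ip{g_l}{v}\ge0,\qquad e_l=s_l-\ip{g_l}{w_l}\ge0 .
\]
Then $\G(w)=\eta\sum_le_l$.

Let $p_l$ be the Euclidean projection of $g_l$ onto $\K$. Projection onto a closed convex cone satisfies $\ip{g_l}{v}\le\ip{p_l}{v}$ for $v\in\K$, and $\ip{g_l}{p_l}=\|p_l\|^2$. Hence $s_l=\|p_l\|$. The vector $z_l=p_l-s_lw_l$ therefore obeys
\begin{equation}\label{eq:z}
\|z_l\|^2\le2s_l^2-2s_l\ip{p_l}{w_l}\le2s_le_l .
\end{equation}
This estimate is the reason for bounding the parameters in the Euclidean norm.

\subsubsection{2-Residual Blocks}

In general the slopes of neighboring blocks can differ by order $\eta$. When both blocks are close to optimal, the first-order terms cancel.

\begin{lemma}\label{lem:conserve}
For every $w\in\W^L$ and $1\le l<L$,
\[
s_{l+1}^2-s_l^2\le32\kappa^4\eta^2+4\kappa^2\eta\Big(\sqrt{2s_le_l}+\sqrt{2s_{l+1}e_{l+1}}\Big).
\]
\end{lemma}

\begin{proof}
Consider the bilinear form $B(u,v)=\Tr[H^{(l+1)}F(u)F(v)\rho_{l-1}]$. By (N2) and \eqref{eq:half}, $|B(u,v)|\le2\kappa^2\|u\|\|v\|$. From the definitions,
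\begin{align*}
\ip{g_{l+1}}{v}&=-\Tr\big[H^{(l+1)}F(v)\,(\id+\eta F(w_l))\,\rho_{l-1}\big],\\
\ip{g_l}{v}&=-\Tr\big[H^{(l+1)}(\id+\eta F(w_{l+1}))\,F(v)\,\rho_{l-1}\big].
\end{align*}
Subtracting gives
\begin{equation}\label{eq:diff}
\ip{g_{l+1}-g_l}{v}=\eta\big[B(w_{l+1},v)-B(v,w_l)\big].
\end{equation}
Projection onto $\K$ is nonexpansive, so
\begin{equation}\label{eq:lip}
|s_{l+1}-s_l|\le\|p_{l+1}-p_l\|\le\|g_{l+1}-g_l\|\le4\kappa^2\eta .
\end{equation}
Next, $\ip{g_{l+1}}{p_{l+1}}=s_{l+1}^2$ and $\ip{g_l}{p_{l+1}}\le s_ls_{l+1}\le\frac12(s_l^2+s_{l+1}^2)$. Using \eqref{eq:diff} with $v=p_{l+1}$,
\[
\tfrac12(s_{l+1}^2-s_l^2)\le\eta\big[B(w_{l+1},p_{l+1})-B(p_{l+1},w_l)\big].
\]
Substitute $p_{l+1}=(p_{l+1}-p_l)+s_lw_l+z_l$ in the first term and $p_{l+1}=s_{l+1}w_{l+1}+z_{l+1}$ in the second. The bracket becomes
\[
B(w_{l+1},p_{l+1}-p_l)+(s_l-s_{l+1})B(w_{l+1},w_l)+B(w_{l+1},z_l)-B(z_{l+1},w_l).
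\]
By \eqref{eq:lip}, this is at most $2\kappa^2(8\kappa^2\eta+\|z_l\|+\|z_{l+1}\|)$. Now apply \eqref{eq:z}.
\end{proof}

\subsubsection{$m$-Residual Blocks}

The number of executed nodes fluctuates from shot to shot, so the cost cannot be very sensitive to a common rescaling of many blocks. The next lemma follows from the standard Margulis--Russo differentiation argument \cite{ODonnell}.

\begin{lemma}\label{lem:score}
Let $0<\eta<1$, let $\mathcal I$ be a set of $m$ blocks, and put $\tau=\eta m$. For every $w\in\W^L$,
\[
\eta\sum_{l\in\mathcal I}s_l\le\G(w)+\frac12\sqrt{\frac{\tau}{1-\eta}} .
\]
\end{lemma}

\begin{proof}
Let $f(t)$ be the cost when $\eta$ is replaced by $t$ in the blocks of $\mathcal I$. The product rule gives $f'(\eta)=-\sum_{l\in\mathcal I}\ip{g_l}{w_l}$.

Let $b\in\{0,1\}^{\mathcal I}$ record which of these nodes are executed, and let $c(b)\in[0,1]$ be the cost conditioned on $b$. Then $f(t)=\sum_bt^{|b|}(1-t)^{m-|b|}c(b)$. Since $\E|b|=\eta m$ at $t=\eta$, differentiation gives
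\[
f'(\eta)=\frac{\E\big[(c(b)-\frac12)(|b|-\eta m)\big]}{\eta(1-\eta)} .
\]
The variance of $|b|$ is $m\eta(1-\eta)$, so Cauchy--Schwarz yields $\eta|f'(\eta)|\le\frac12\sqrt{\tau/(1-\eta)}$. Finally, $s_l=\ip{g_l}{w_l}+e_l$ and $\eta\sum_{l\in\mathcal I}e_l\le\G(w)$.
\end{proof}

\section{Methodology}\label{sec:method}

\subsection{Quantum Layers Design}\label{sec:design}

Fix a constant $k$ and a list $\mathcal S$ of $A$ subsets of the $n$ qubits, each of size $k$. Examples are the neighboring pairs on a line, or all $k$-subsets. An \emph{elementary node} on $S\in\mathcal S$ runs a circuit on $S$ and $O(k)$ ancillas, and measures one ancilla. On outcome $0$ the computation continues. On outcome $1$ the register is discarded and the input $\rho_0$ is encoded again. For $\rho_0=\proj{0^n}$ this is a reset. The other ancillas are discarded. Every two-outcome instrument on $S$ can be realized in this way with a constant number of $RX$, $RY$ and CNOT gates.

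We parameterize the node by its Choi matrix. For $a\in\mathbb R$ and a Hermitian $4^k\times4^k$ matrix $J$, let $\mathcal E_J(X)=2^k\Tr_{\mathrm{in}}[(X^{T}\otimes I)J]$ act on $S$, extended by the identity on the other qubits. Define
\[
\Psi_{a,J}(X)=\mathcal E_J(X)+\big(a\Tr X-\Tr\mathcal E_J(X)\big)\rho_0,
\qquad
\K_1=\{(a,J):J\succeq0,\ \mathcal E_J^\dagger(I)\preceq aI\}.
\]
We use the norm $\|(a,J)\|^2=a^2+\|J\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. For $(a,J)\in\K_1$, the map $\Psi_{a,J}$ is $a$ times an elementary node, and $\|J\|_F\le\Tr J\le a$. The \emph{local family} has one pair $(a_S,J_S)$ for each subset:
\begin{equation}\label{eq:family}
\K=\K_1^{A},\qquad F(v)=\frac1{\sqrt A}\sum_{S\in\mathcal S}\big(\Psi_{a_S,J_S}-a_S\,\id\big).
\end{equation}
Its definition does not involve the cost observable.

\begin{lemma}\label{lem:family}
The local family satisfies (N1) and (N2) with $\kappa=4^k+1$. Let $\alpha=(2A)^{-1/2}$. For any elementary nodes $\Psi_j$ and any probability vector $(\mu_j)$, there is $v\in\W$ with
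\[
F(v)=\alpha\sum_j\mu_j(\Psi_j-\id).
\]
\end{lemma}

\begin{proof}
For $v\in\W$ we have $\sum_Sa_S/\sqrt A\le1$. Thus $\Phi(v)$ applies an elementary node on $S$ with probability $a_S/\sqrt A$ and otherwise does nothing. This gives (N1).

If $J\succeq0$, then $\mathcal E_J$ is completely positive and $\mathcal E_J^\dagger(I)\preceq2^k(\Tr J)I$. Splitting general Hermitian $J$ and $X$ into positive and negative parts gives
\[
\|\mathcal E_J(X)\|_1\le2^k\|J\|_1\|X\|_1\le4^k\|J\|_F\|X\|_1 .
\]
Hence $\|(\Psi_{a,J}-a\,\id)X\|_1\le2(4^k+1)\|(a,J)\|\,\|X\|_1$. Cauchy--Schwarz over $S$ gives (N2).

An elementary node equals $\Psi_{1,J}$ with $\|J\|_F\le1$. Place $(1,J)/\sqrt2$ in its slot and zero in the others. The resulting vector lies in $\W$ and has $F(v)=\alpha(\Psi_{1,J}-\id)$. The last claim follows by convexity of $\W$.
\end{proof}

\subsection{Depth of Quantum Layers}

For a resolution $0<r\le1$, we call $(\eta,L)$ \emph{$r$-admissible} if
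\begin{equation}\label{eq:adm}
0<\eta\le\frac{r^4}{1000\kappa^4},\qquad\eta L\ge\frac4{r^2}.
\end{equation}
The smallest admissible depth is $L=O(\kappa^4r^{-6})$, and every larger depth is also allowed. The effective depth is the mean number of nodes executed in one shot. It is at most $\eta L$, which can be taken to be $O(r^{-2})$.

Skipping costs only a polynomial factor in expressibility. Let $e^{iK}$, with $\|K\|\le\pi$, be a gate on some $S\in\mathcal S$. Let each of $m$ consecutive blocks apply $e^{iK/\mu}$ with probability $\eta\alpha$, where $\mu=m\eta\alpha$. The result is $e^{iKY/\mu}$, where $Y$ is binomial with mean $\mu$. The error in trace distance is at most $\pi\E|Y/\mu-1|\le\pi/\sqrt\mu$. Any circuit of $N$ such gates is therefore reproduced to error $\varepsilon$ with $\eta L=O(N^3/(\alpha\varepsilon^2))$.

\subsection{Cost Function Definition}

We assume that one copy of a state $\rho$ yields a sample in $[0,1]$ with mean $\Tr(H\rho)$. For a global cost $H=I-\Pi$, this is a measurement of the projector $\Pi$. For a weighted average of local projectors, it is a measurement of one randomly chosen term.

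The largest improvement that one node can make to $\rho$ is
\[
s(\rho)=\max_{v\in\W}\big(\Tr[H\rho]-\Tr[H\Phi(v)\rho]\big).
\]
Adapting \cite{CHPZ}, we say that $H$ satisfies the \emph{descent condition} with rate $0<\gamma\le1$ and floor $c_*$ if some $v_*\in\W$ satisfies
\begin{equation}\label{eq:descent}
F(v_*)^\dagger(H)\preceq-\gamma\,(H-c_*I).
\end{equation}
This implies $s(\rho)\ge\gamma(\Tr[H\rho]-c_*)$ for every state $\rho$. The optimizer is given neither $v_*$ nor $c_*$.

We train all blocks simultaneously by projected gradient descent. Given an estimate $\hat g$ of $\nabla C(w)$, the next iterate is the projection of $w-\hat g/\beta$ onto $\W^L$, where $\beta=2\kappa^2\eta^2L$. Equivalently, it minimizes
\begin{equation}\label{eq:step}
Q(u)=\ip{\hat g}{u-w}+\frac\beta2\|u-w\|^2\qquad\text{over }u\in\W^L .
\end{equation}

\section{Results and Discussion}\label{sec:results}

\subsection{PlainQNets and the original ResQNets}

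We first show why the two existing designs do not suffice. In \cite{ResQNets}, the cost is $C=1-p_{\ket0}$, where $p_{\ket0}$ is the probability that the last QN outputs $0^n$. Each layer applies $RX$ and $RY$ to every qubit, followed by CNOT gates, and the angles are drawn from $[0,\pi]$. The global-cost argument of \cite{CerezoCost} extends to this setting.

\begin{proposition}\label{prop:orig}
Suppose that the angles of the final layer are uniform on $[0,\pi]$, independent of each other and of the state entering that layer. For any preceding nodes and residual connections,
\[
\E\,p_{\ket0}\le\big(\tfrac12+\tfrac1\pi\big)^n<0.82^n .
\]
For a fixed number of QNs, each with angle encoding and $n$ Pauli expectation values as output, every parameter $\theta$ satisfies $\E(\partial_\theta C)^2\le\mathrm{poly}(n)\,0.82^n$.
\end{proposition}

\begin{proof}
CNOT gates fix $\ket{0^n}$. Hence $p_{\ket0}=\Tr[\sigma\bigotimes_i\proj{\phi_i}]$, where $\sigma$ enters the final layer and $\ket{\phi_i}=RX(-x_i)RY(-y_i)\ket0$. Up to signs, the Bloch vector of $\ket{\phi_i}$ is $(\sin y_i,\ \sin x_i\cos y_i,\ \cos x_i\cos y_i)$. Its mean has length $2/\pi$, and the same holds for the other order of the rotations. Thus $\|\E\proj{\phi_i}\|=\frac12+\frac1\pi$, and independence gives the first claim.

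The derivative of an amplitude with respect to one rotation angle has modulus at most $\frac12$. The derivative of $p_{\ket0}$ with respect to any gate angle or encoding angle of the last QN is therefore at most $\sqrt{p_{\ket0}}$ in modulus. A Pauli expectation value has derivative at most $1$ in each angle. The chain rule through a fixed number of QNs gives $|\partial_\theta C|\le\mathrm{poly}(n)\sqrt{p_{\ket0}}$.
\end{proof}

This is compatible with successful experiments at 20 qubits, but it rules out their extrapolation to large $n$. The next example shows that the descent condition does not suffice for a PlainQNet.

\begin{proposition}\label{prop:plain}
There is a node family with $\kappa=\sqrt2$ and a cost satisfying \eqref{eq:descent} with $\gamma=1/\sqrt8$ and $c_*=0$, for which the network with $\eta=1$ has a local minimum of cost $\frac12$ at every depth $L\equiv1\pmod3$.
\end{proposition}

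\begin{proof}
Take a three-level system with $\rho_0=\proj0$ and $H=\mathrm{diag}(1,\frac12,0)$. Let $\Psi_1$ measure the level and advance it by one modulo $3$. Let $\Psi_2$ do the same, except that it leaves level $2$ in place. Put
\[
\K=\{v:0\le v_2\le v_1\},\qquad\Phi(v)=(1-v_1)\id+(v_1-v_2)\Psi_1+v_2\Psi_2 .
\]
Since $F(v)=v_1(\Psi_1-\id)+v_2(\Psi_2-\Psi_1)$, conditions (N1) and (N2) hold with $\kappa=\sqrt2$. For $v_*=(1,1)/\sqrt2$ we have $F(v_*)^\dagger H=-\mathrm{diag}(1,1,0)/\sqrt8\preceq-H/\sqrt8$.

When every $w_l=(1,0)$, the output is level $1$ and the cost is $\frac12$. Near this point, each block fails to advance the level with conditional probability at most $1/(2L)$. The number $Y$ of failures then satisfies $\Pr[Y\ge2]\le\frac12\Pr[Y\ge1]$. A single failure gives cost $1$, so $C\ge\frac12\Pr[Y=0]+\Pr[Y=1]\ge\frac12$.
\end{proof}

\subsection{Cost function landscape of stochastic ResQNets}

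Our main result combines the two lemmas of Section~\ref{sec:pqc}. Near a stationary point, Lemma~\ref{lem:conserve} carries a large slope at the output back through many blocks. The slopes then add up to a quantity linear in $\tau$, whereas Lemma~\ref{lem:score} allows only order $\sqrt\tau$.

\begin{theorem}\label{thm:main}
Consider any node family, input state and cost observable, and let $(\eta,L)$ be $r$-admissible. Every $w\in\W^L$ whose output satisfies $s(\rho_L)\ge r$ obeys
\[
\G(w)\ge\G_r:=\frac{r^5}{1000\kappa^4},\qquad\|\nabla C(w)\|\ge\frac{\eta r}2 .
\]
In particular, suppose that \eqref{eq:descent} holds and $r=\gamma\varepsilon$ with $0<\varepsilon\le1$. Then both bounds hold whenever $C(w)\ge c_*+\varepsilon$, and every stationary point has cost below $c_*+\varepsilon$.
\end{theorem}

\begin{proof}
We have $s_L=s(\rho_{L-1})$ and $\|\rho_L-\rho_{L-1}\|_1\le2\eta$. Also $\|F(v)^\dagger H\|\le1$ for $v\in\W$, because both $H$ and $\Phi(v)^\dagger H$ lie between $0$ and $I$. Therefore
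\begin{equation}\label{eq:last}
s_L\ge s(\rho_L)-2\eta\ge0.99\,r .
\end{equation}
The gradient bound follows from $\|\nabla C\|\ge\eta\|g_L\|\ge\eta s_L$.

Suppose now that $\G(w)<\G_r$. Let $\mathcal I$ consist of the last $m=\lceil4/(\eta r^2)\rceil$ blocks. By \eqref{eq:adm}, $m\le L$, and $\tau=\eta m$ lies in $[4/r^2,\,5/r^2]$. Since $\eta,\G_r\le10^{-3}$ and $\tau\ge4$, Lemma~\ref{lem:score} gives
\[
Z:=\eta\sum_{l\in\mathcal I}s_l\le0.6\sqrt\tau\le2/r .
\]
Some $j\in\mathcal I$ therefore has $s_j\le Z/\tau\le0.3\,r$. Sum Lemma~\ref{lem:conserve} over $j\le l<L$. By Cauchy--Schwarz, $\eta\sum_{l\in\mathcal I}\sqrt{2s_le_l}\le\sqrt{2Z\G(w)}$, so
\[
s_L^2\le s_j^2+32\kappa^4\eta\tau+8\kappa^2\sqrt{2Z\G(w)}
\le\Big(0.09+0.16+\frac{16}{\sqrt{1000}}\Big)r^2<0.76\,r^2 .
\]
This contradicts \eqref{eq:last}. For the final statement, $C(w)\ge c_*+\varepsilon$ and \eqref{eq:descent} give $s(\rho_L)\ge\gamma\varepsilon=r$.
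\end{proof}

The theorem is pointwise, so it covers every initialization strategy at once. Under the descent condition, any distribution of the parameters satisfies
\[
\E\|\nabla C\|^2\ge(\eta r/2)^2\,\Pr[C\ge c_*+\varepsilon].
\]
Thus, for inverse-polynomial $\eta$ and $r$, the gradient can be exponentially small only where the task is already solved.

\subsection{Training with finitely many shots}

We now combine Theorem~\ref{thm:main} with the usual descent argument for smooth functions.

\begin{theorem}\label{thm:train}
Assume \eqref{eq:descent}, let $0<\varepsilon\le1$ and $r=\gamma\varepsilon$, and let $(\eta,L)$ be $r$-admissible. Put
\[
\Gamma=\frac{\G_r^2}{32\kappa^2(\eta L)^2}.
\]
Suppose that every gradient estimate has error at most $\zeta=\Gamma/(8\sqrt L)$, and that every step minimizes \eqref{eq:step} to within $\Gamma/2$. Then, from any initial point in $\W^L$, the cost after $\lceil1/\Gamma\rceil$ steps is at most $c_*+2\varepsilon$.

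For the local family with constant $k$, this is achieved with failure probability at most $\chi$ using $O\big(L^3A^2\Gamma^{-3}\log(LA/(\Gamma\chi))\big)$ shots and classical time polynomial in that number.
\end{theorem}

\begin{proof}
Along a segment in $\W^L$ with direction $u$, the second derivative of $C$ is a sum over ordered pairs of distinct blocks $l,l'$. By (N2), \eqref{eq:half} and contractivity of channels, each term has modulus at most $2\kappa^2\eta^2\|u_l\|\|u_{l'}\|$. The sum is at most $\beta\|u\|^2$. The set $\W^L$ has diameter at most $R=2\sqrt L$, and $\zeta R=\Gamma/4$. The next iterate $w^+$ thus satisfies
\[
C(w^+)-C(w)\le Q(w^+)+\Gamma/4\le\min_uQ(u)+3\Gamma/4 .
\]
Since $Q(w)=0$, no step raises the cost by more than $\Gamma$.

If $C(w)\ge c_*+\varepsilon$, then $\G(w)\ge\G_r$ by Theorem~\ref{thm:main}. Let $u$ attain the gap, and let $t=\G_r/(\beta R^2)\le1$. Since $\beta R^2=8\kappa^2(\eta L)^2$,
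\[
Q\big(w+t(u-w)\big)\le-t\G_r+\tfrac12\beta t^2R^2+\Gamma/4=-2\Gamma+\Gamma/4 .
\]
Such a step lowers the cost by at least $\Gamma$. Because $0\le C\le1$, some iterate of index at most $1/\Gamma$ has cost below $c_*+\varepsilon$. By induction, all later iterates have cost at most $c_*+\varepsilon+\Gamma\le c_*+2\varepsilon$.

It remains to estimate the gradient. The cone $\K_1$ has nonempty interior, so it contains a basis of unit vectors that depends only on $k$. Let $b\in\W$ be one of these vectors, placed in one slot. As $C$ is affine in $w_l$,
\[
\ip{\nabla_{w_l}C}{b}=C\big|_{w_l=b}-C\big|_{w_l=0}.
\]
Each step therefore needs $O(LA)$ cost values to accuracy $\Omega(\zeta/\sqrt{LA})$. Hoeffding's inequality and a union bound give the shot count. The minimization of \eqref{eq:step} is a convex program whose semidefinite constraints have constant size.
\end{proof}

All these resources are polynomial in $n$ when $1/\gamma$, $1/\varepsilon$ and $L$ are. The next three subsections establish such rates for the local family.

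\subsection{Stochastic ResQNets with global cost functions}

Let $P_1,\dots,P_M$ be projectors, each supported within a set of $\mathcal S$. Let $H_P=\sum_j\mu_jP_j$ for a probability vector $(\mu_j)$. We call $H_P$ \emph{frustration-free with gap $\Delta\in(0,1]$} if the projector $\Pi$ onto its kernel is nonzero and $H_P\succeq\Delta(I-\Pi)$. The witnesses $v_*$ below use the measure-and-resample idea of dissipative state preparation \cite{VWC,Cubitt}. They appear only in the proofs.

\begin{theorem}\label{thm:global}
Let $H_P$ be frustration-free with gap $\Delta$, and let $q=\Tr(\Pi\rho_0)>0$. The global cost $H=I-\Pi$ satisfies \eqref{eq:descent} with $c_*=0$ and $\gamma=\alpha q\Delta$. Training from any initialization therefore reaches $\Tr(\Pi\rho_L)\ge1-2\varepsilon$ with resources polynomial in $n$, $1/q$, $1/\Delta$ and $1/\varepsilon$.
\end{theorem}

\begin{proof}
Consider the elementary nodes $\Psi_j(X)=(I-P_j)X(I-P_j)+\Tr(P_jX)\rho_0$. Since $P_j\Pi=0$, we have $\Psi_j^\dagger(\Pi)=\Pi+qP_j$. The vector $v_*$ supplied by Lemma~\ref{lem:family} satisfies
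\[
F(v_*)^\dagger(I-\Pi)=-\alpha qH_P\preceq-\alpha q\Delta\,(I-\Pi).
\]
The second claim is Theorem~\ref{thm:train}.
\end{proof}

The cost of \cite{ResQNets} is the case $P_j=\proj1_j$ and $\rho_0=\proj{0^n}$. Here $q=1$ and $\Delta=1/n$, and nodes on neighboring pairs give $\gamma\ge(2n^3)^{-1/2}$. The theorem also covers entangled targets with noncommuting projectors.

A polynomial dependence on $1/q$ cannot be avoided when the target is accessible only through the cost. Let the input be the uniform superposition of $1/q$ basis states, and let the target be one of them, chosen uniformly. Consider any training method that uses $m$ shots, and fix its internal randomness. Until a shot detects the target, the states it prepares do not depend on the target. Each has mean overlap at most $q$ with the target, so the mean final fidelity is at most $(m+1)q$.

\subsection{Stochastic ResQNets with local cost functions}

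\begin{theorem}\label{thm:local}
The descent condition holds with $c_*=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $H=\frac1n\sum_jV\proj1_jV^\dagger$, where for each $j$ conjugation by the unitary $V$ maps the operators on qubit $j$ into one set of $\mathcal S$. The input is arbitrary, and $\gamma=\alpha/n$.
\item[(b)] $H=H_P$ is frustration-free with gap $\Delta$, and $\Tr(H_P\rho_0)\le\Delta/4$. Here $\gamma=\alpha\Delta^2/2$, and $F(v_*)$ annihilates every ground state.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Psi_j$ have Kraus operators $V\proj0_jV^\dagger$ and $V\ket0\!\bra1_jV^\dagger$. Its adjoint annihilates the $j$th term of $H$ and fixes the others. Lemma~\ref{lem:family} with $\mu_j=1/n$ gives $F(v_*)^\dagger H=-(\alpha/n)H$.

(b) Let $\lambda=\Delta/2$ and $h_0=\Tr(H_P\rho_0)$, and take the weak measurements
\[
\Psi_j(X)=(I-\lambda P_j)X(I-\lambda P_j)+(2\lambda-\lambda^2)\Tr(P_jX)\rho_0 .
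\]
They fix every ground state. Using $H_P^2\succeq\Delta H_P$ and $P_jH_PP_j\preceq P_j$,
\begin{align*}
\sum_j\mu_j(\Psi_j^\dagger-\id)H_P
&=-2\lambda H_P^2+\lambda^2\sum_j\mu_jP_jH_PP_j+(2\lambda-\lambda^2)h_0H_P\\
&\preceq-\lambda(2\Delta-\lambda-2h_0)H_P\preceq-\tfrac12\Delta^2H_P .
\end{align*}
Lemma~\ref{lem:family} completes the proof.
\end{proof}

Part (a) covers every circuit $V$ of two-qubit gates and constant depth $D$, if $\mathcal S$ lists all subsets of size $2^D$. Such states are known to be efficiently learnable by other methods, but shallow unitary PQCs can have exponentially many traps on closely related learning tasks \cite{Shallow}.

\subsection{Stochastic ResQNets vs.\ classical simulation}

We now show that the favorable landscape does not make training classically simulable. We use Kitaev's clock construction \cite{Kitaev} with nonuniform weights \cite{Bausch} and a small output term. Hardness of ground-energy estimation in the presence of a good guiding state is already known \cite{GLG}. What is new here is that a generic ansatz provably trains on the hard instances.

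\begin{theorem}\label{thm:hard}
Given a circuit over a fixed universal gate set with acceptance probability $p_{\mathrm{acc}}$, one can construct in classical polynomial time a 5-local observable $0\preceq H\preceq I$ on $n$ qubits and a number $\vartheta\ge1/\mathrm{poly}(n)$ with the following property. Take the local family on all 5-subsets, with $\rho_0=\proj{0^n}$. There are $\eta$ and $L\le\mathrm{poly}(n)$, depending only on the numbers of qubits and gates, such that training from any initialization reaches, in polynomially many steps, a point $w$ with
\[
\big|C(w)-\vartheta\,p_{\mathrm{acc}}/2\big|\le\vartheta/50 .
\]
Every stationary point satisfies the same bound. If a classical polynomial-time algorithm can estimate $C$ to any prescribed inverse-polynomial accuracy at the points queried during training and at the final point, then $\mathsf{BPP}=\mathsf{BQP}$.
\end{theorem}

\begin{proof}
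\emph{The Hamiltonian.} Let the circuit apply two-qubit gates $U_1,\dots,U_N$ to $\ket{0^{n'}}$. By padding, assume $N\ge3$ and $n'\ge2$. Add clock qubits $c_1,\dots,c_N$, so that $n=n'+N$. The legal clock states are $\ket t=\ket{1^t0^{N-t}}$ for $0\le t\le N$. Put $\delta=1/(3(N+1))$, $\delta_1=\delta$, and $\delta_t=1$ for $t\ge2$. We use $M=n'+2N-1$ projectors:
\begin{itemize}
\item $\proj{01}$ on $c_tc_{t+1}$, for $1\le t<N$;
\item $\proj1_i\otimes\proj0_{c_1}$, for each work qubit $i$;
\item $E_t^\dagger E_t$ for $1\le t\le N$, where $E_t=(\delta_tU_t\otimes\bra{a_t}-I\otimes\bra{b_t})/\sqrt{1+\delta_t^2}$.
\end{itemize}
The patterns $(a_t,b_t)$ are $(00,10)$ on $c_1c_2$ for $t=1$, $(10,11)$ on $c_{N-1}c_N$ for $t=N$, and $(100,110)$ on $c_{t-1}c_tc_{t+1}$ otherwise. Since $E_tE_t^\dagger=I$, each $E_t^\dagger E_t$ is a projector. Let $H_P$ be the average of all $M$ projectors. Its kernel contains
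\[
\ket\psi=\frac1{\sqrt{1+N\delta^2}}\Big(\ket{0^{n'}}\ket0+\delta\sum_{t=1}^NU_t\cdots U_1\ket{0^{n'}}\ket t\Big).
\]

\emph{The gap.} The legal subspace is invariant under $H_P$, and $MH_P\succeq I$ on its complement. Write a legal unit vector as $\ket\phi=\sum_tU_t\cdots U_1x_t\otimes\ket t$. If $\ket\phi$ is orthogonal to $\ket{0^n}$, then $x_0$ is orthogonal to $\ket{0^{n'}}$, and the projectors of the second type contribute at least $\|x_0\|^2$. Hence
\[
M\bra\phi H_P\ket\phi\ge\tfrac12Y,\qquad Y=\|x_0\|^2+\sum_{t=1}^N\|x_t-\delta_tx_{t-1}\|^2 .
\]
The triangle inequality and Cauchy--Schwarz give $\|x_t\|^2\le(N+1)Y$ for every $t$. Summing over $t$ gives $Y\ge(N+1)^{-2}$. Every unit vector orthogonal to $\ket{0^n}$ thus has energy at least
\[
\Delta=\frac1{2M(N+1)^2}.
\]
By the min--max principle, $\ket\psi$ spans the kernel and $H_P$ has gap $\Delta$. Moreover, $\Tr(H_P\rho_0)\le\delta^2/M\le\Delta/4$. Theorem~\ref{thm:local}(b) provides $F=F(v_*)$ with
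\[
F^\dagger H_P\preceq-\gamma_0H_P,\qquad F(\proj\psi)=0,\qquad\gamma_0=\alpha\Delta^2/2 .
\]

\emph{The cost.} Let $O=\proj1_{\mathrm{out}}\otimes\proj1_{c_N}$. Then $o:=\bra\psi O\ket\psi=\omega p_{\mathrm{acc}}$, where $\omega=\delta^2/(1+N\delta^2)$. Define
\[
\xi=\frac{\gamma_0^2\Delta\omega}{800},\qquad H=\frac{H_P+\xi O}2,\qquad\vartheta=\xi\omega .
\]
For any state $\rho$, write $h=\Tr(H_P\rho)$. The gap gives
\begin{equation}\label{eq:close}
\tfrac12\big\|\rho-\proj\psi\big\|_1\le\sqrt{1-\bra\psi\rho\ket\psi}\le\sqrt{h/\Delta}.
\end{equation}
The operator $X=F^\dagger O+\frac{\gamma_0}2(O-oI)$ has norm at most $2$ and zero expectation in $\ket\psi$. By \eqref{eq:close}, $\Tr(X\rho)\le4\sqrt{h/\Delta}$. Therefore
\[
\Tr\Big[\Big(F^\dagger(2H)+\frac{\gamma_0}2(2H-\xi oI)\Big)\rho\Big]
\le-\frac{\gamma_0}2h+4\xi\sqrt{\frac h\Delta}\le\frac{8\xi^2}{\gamma_0\Delta}.
\]
As $\rho$ is arbitrary, $H$ satisfies \eqref{eq:descent} with
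\[
\gamma=\frac{\gamma_0}2,\qquad c_*=\frac{\xi o}2+\frac{8\xi^2}{\gamma_0^2\Delta}=\vartheta\Big(\frac{p_{\mathrm{acc}}}2+\frac1{100}\Big).
\]
In the other direction, \eqref{eq:half} and \eqref{eq:close} show that every state satisfies
\[
\Tr(H\rho)\ge\frac12\Big(h+\xi o-\xi\sqrt{h/\Delta}\Big)\ge\frac{\xi o}2-\frac{\xi^2}{8\Delta}\ge\vartheta\Big(\frac{p_{\mathrm{acc}}}2-\frac1{100}\Big).
\]
Apply Theorems~\ref{thm:main} and \ref{thm:train} with $\varepsilon=\vartheta/200$. Both $\gamma$ and $\varepsilon$ are inverse-polynomial and depend only on $n'$ and $N$. This proves the stated bound.

\emph{Hardness.} A classical estimator for $C$, amplified by taking medians, can replace the shots in Theorem~\ref{thm:train}. It can then estimate the final cost to within $\vartheta/50$. The estimate exceeds $\vartheta/4$ if $p_{\mathrm{acc}}\ge\frac23$ and is below $\vartheta/4$ if $p_{\mathrm{acc}}\le\frac13$. Every problem in $\mathsf{BQP}$ would thus be in $\mathsf{BPP}$.
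\end{proof}

The Hamiltonians $H_P$ in this proof also give a positive instance of the question in \cite{CHPZ}. Few-qubit circuits with mid-circuit measurement and reset can lower the energy of every state other than the ground state.

\subsection{Noisy quantum devices}

Suppose that each elementary node executed on $S$ is followed by a fixed channel $\mathcal N_S$ that moves every $n$-qubit state by at most $\nu$ in trace distance. Skipped nodes introduce no noise, because the skipping pattern can be drawn before the shot begins.

The noisy family $\widetilde F$ is obtained by replacing $\Psi_{a_S,J_S}$ with $\mathcal N_S\Psi_{a_S,J_S}$ in \eqref{eq:family}. It is still linear, and it satisfies (N1) and (N2) with the same $\kappa$. By \eqref{eq:half}, $\widetilde F(v)^\dagger H\preceq F(v)^\dagger H+\nu I$ for all $v\in\W$. The descent condition therefore survives with the same rate and with floor $c_*+\nu/\gamma$. Theorem~\ref{thm:train} then gives a final cost of at most
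\[
c_*+\nu/\gamma+2\varepsilon
\]
at every admissible depth. The effect of noise on this guarantee does not accumulate with $L$.

\section{Conclusion}\label{sec:conclusion}

Residual connections were introduced into QNNs to counter barren plateaus. We have shown that the original construction does not achieve this asymptotically, and that a stochastic construction achieves more. Every stationary point of a deep stochastic ResQNet prepares a state that no single node can improve much. Under the descent condition, this excludes both plateaus and traps above the target cost, and training succeeds from any initialization. The guarantee covers global costs and a BQP-hard family of local costs.

The results have several limits. The descent condition cannot be expected for all local Hamiltonians, since their ground-energy problem is QMA-hard \cite{Kitaev}. Our bounds concern the full gradient and do not assert that each partial derivative is large. They rely on the linear parameterization of the nodes, and we have not proved them for descent on gate angles. Theorem~\ref{thm:hard} is a worst-case statement at inverse-polynomial precision. It does not exclude simulators that first collect instance-specific data on a quantum device, which are also considered in \cite{CerezoSim}. Finally, the polynomials are large: for constant $\kappa$, we use $O(r^{-6})$ blocks and $O(r^{-14})$ training steps. Reducing these exponents is the main step needed to make the guarantee practical.

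\end{document}
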